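\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dT}{d_{\mathcal{T}}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[Cylindrical stretch lines by an area count]{Divergence and parallelism of cylindrical stretch lines by an area count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Th\'eret's theorem that two cylindrical stretch lines are parallel exactly when they have the same direction. Both implications come from counting the non-foliated regions of the horocyclic foliation that fit in a hyperbolic disc.
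\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed orientable surface of genus at least two. Thurston's asymmetric metric on its Teichm\"uller space $\mathcal{T}(\Sigma)$ is
$$
\dT(h,h')=\log\sup_{\alpha}\frac{\ell_{h'}(\alpha)}{\ell_{h}(\alpha)},
$$
where $\alpha$ runs over the essential simple closed curves and $\ell_h$ is geodesic length. By density, measured laminations give the same supremum.

A stretch line $t\mapsto h_t$ is a geodesic for this metric, built from a complete geodesic lamination, its \textbf{support}, and a transverse projective measured foliation, its \textbf{direction}. It is \textbf{cylindrical} when the direction is the class of a weighted multicurve. Lines are parameterized positively by arc length, so only the origin is free. Two lines $h_t$, $h'_t$ \textbf{diverge} when $\dT(h_t,h'_t)$ and $\dT(h'_t,h_t)$ both tend to infinity as $t\to+\infty$. They are \textbf{parallel} when, for some choice of origins, both stay bounded as $t\to+\infty$.

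We reprove the main theorem of G.~Th\'eret's paper \cite{the}, with the refinement announced there. That paper assumes that the supports are chain-recurrent, which we shall not need.

\begin{theoA}
Two cylindrical stretch lines are parallel if and only if their directions coincide. If the directions differ, the lines diverge for a suitable choice of origins.
\end{theoA}

The Teichm\"uller metric behaves differently: by work of H.~Masur \cite{masur}, Jenkins--Strebel rays with the same core curves stay a bounded distance apart whatever their weights. See \cite[\S6]{survey} for a survey of these questions.

We also recover the second theorem of \cite{the}, which shows that the origins matter.

\begin{theoB}
Along a cylindrical stretch line, for every $c>0$, one has $\dT(h_t,h_{t+c})=c$ for all $t$, whereas $\dT(h_{t+c},h_t)\to\infty$ as $t\to+\infty$.
\end{theoB}

Th\'eret estimates the lengths of the core curves by continued fractions when the support has finitely many leaves, and passes to general supports by a comparison lemma from \cite{the2}. He then uses the classification of length asymptotics of \cite{the1}, the convergence theorem of \cite{pap}, and a compactness argument with geodesic currents. This last step is meant to make the bounds on length ratios uniform in the curve, and it is not valid as stated in the arXiv version (Remark~\ref{rk:uniform}). One could seek that uniformity in the general theory of the thin part \cite{CR}, \cite[Theorem~E]{LRT}, at the price of following a short marking, twists included, along each line.

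Our proof uses none of these results and treats all supports at once. The non-foliated regions have area $\pi-3$ at every time, so a disc of radius $r$ in the universal cover contains $O(e^r)$ of them. This bounds how far apart, at time $0$, two points can be if they are close at time $t$ (Lemma~\ref{le:count}). Walking along the leaves gives a converse (Lemma~\ref{le:walk}). Up to constants, both statements depend only on the weighted multicurve, and the theorems follow.

Counting by volume is the classical device of \v{S}varc and Milnor \cite{milnor}, and the dual tree used below is standard. Two steps are taken from \cite{the}: bounding the length of a core curve by that of a horocyclic leaf, and deducing divergence from the lengths of the core curves after a shift of origin.

\section{Preliminaries}

We recall Thurston's construction \cite[Proposition~2.2, \S4, \S9]{thu}. Let $h_0$ be a hyperbolic metric and $\mu$ a complete geodesic lamination. Each ideal triangle of $\Sigma\setminus\mu$ consists of a compact non-foliated \textbf{central region} and three \textbf{spikes}. The spikes are foliated by horocyclic arcs, and the arc at distance $r$ from the central region has length $e^{-r}$. A spike thus has area $1$, and a central region has area $\pi-3$. The arcs extend across $\mu$, with a Lipschitz tangent line field, to the \textbf{horocyclic foliation} $F=F_\mu(h_0)$, whose transverse measure is arc length along $\mu$. The lamination has zero area and meets each leaf of $F$ in a set of zero length. A \textbf{vertical} is a geodesic segment orthogonal to $F$ that lies in a spike or in a leaf of $\mu$.

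Throughout, we write
$$
s=e^t.
$$
The stretch line is defined by $F_\mu(h_t)=sF$. Its direction is the projective class of $F$, and it satisfies $\dT(h_t,h_{t+c})=c$ for $c\geq0$. For $t\geq0$, Thurston's stretch map $(\Sigma,h_0)\to(\Sigma,h_t)$ is a homeomorphism, isotopic to the identity, which preserves $\mu$ and the foliation and multiplies the transverse measure by $s$. It is isometric on the central regions, and in each spike it sends the arc at distance $r$ linearly onto the arc at distance $sr$.

We pull $h_t$ back by this map, so that leaves, verticals and central regions do not depend on $t$. Then:
\begin{itemize}
\item[(V)] The $h_t$-length of a path is at least $s$ times its $F$-measure, with equality for verticals.
\item[(H)] On a horocyclic arc at $h_0$-distance $r$ from the central region of its triangle, $h_t$-length is $e^{-(s-1)r}$ times $h_0$-length.
\end{itemize}
For (V), note that the measure $sF$ is locally $|du|$ for a Lipschitz function $u$ on $(\Sigma,h_t)$, whose gradient has norm $1$ in the spikes and $0$ in the central regions.

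We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ that depends only on the parameterized lines under consideration. In particular $C$ is independent of $t$ and of any points or curves involved.

\section{Cylindrical stretches and lengths of curves}

Let $F$ be in the class of the weighted multicurve $\sum w_j\lambda_j$. Its regular leaves are closed and fill disjoint open cylinders $C_j$ with cores $\lambda_j$. The complement $G$ of the cylinders is a finite union of central regions and of compact leaf segments joining their corners. Every point of $C_j$ lies on a vertical of $F$-measure $w_j$ which crosses $C_j$ and has both ends on $G$.

For an essential simple closed curve $\alpha$, put $w(\alpha)=w_j$ if $\alpha$ is isotopic to $\lambda_j$, and $w(\alpha)=0$ if it is isotopic to no $\lambda_j$. From now on, $t\geq0$ is large enough that $sw_j>1$ for all $j$.

\begin{proposition}\label{pr:length}
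Every essential simple closed curve $\alpha$ satisfies $\ell_{h_t}(\alpha)\gtrsim e^{-sw(\alpha)/2}$. If $w(\alpha)>0$, then also $\ell_{h_t}(\alpha)\lesssim e^{-sw(\alpha)/2}$.
\end{proposition}

\subsection{The dual tree}

Let $\Gamma=\pi_1(\Sigma)$ act on the universal cover $\tS$, and let $d_t$ be the distance on $\tS$ defined by $h_t$. Collapse to a point each lifted regular leaf and each component of the preimage $\tG$ of $G$. This gives a $\Gamma$-equivariant map
$$
P:\tS\to T
$$
onto the tree dual to the multicurve, which has one edge of length $w_j$ for each lift of $\lambda_j$. As a metric tree with a $\Gamma$-action, $T$ depends only on $\sum w_j\lambda_j$. We denote its distance by $|x-y|$. The \textbf{depth} $\rho(p)$ of a point $p\in\tS$ is the distance from $Pp$ to the nearest vertex. It is at most $W=\max w_j/2$.

We need three properties of $P$.
\begin{itemize}
\item[(a)] For all $p,q$, we have $s|\rho(p)-\rho(q)|\leq s|Pp-Pq|\leq d_t(p,q)$.
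\item[(b)] In a fibre of $P$ of depth $\rho$, the $h_t$-length of a path is at most $e^{-(s-1)\rho}\leq e^{W}e^{-s\rho}$ times its $h_0$-length.
\item[(c)] Two points $p,q$ of the same fibre are joined in that fibre by a path of $h_0$-length $\lesssim 1+d_0(p,q)$.
\end{itemize}

Property (a) follows from (V). Property (b) follows from (H), since an arc of depth $\rho$ has $r\geq\rho$ and the central regions keep their metric.

Property (c) concerns only the fixed metric $h_0$. Sliding a lifted leaf of $C_j$ along verticals onto the middle leaf moves points by at most $W$ and changes lengths by a factor of at most $e^W$. So it suffices to treat the fibres over vertices and midpoints of edges, which are finite in number modulo $\Gamma$. The stabilizer of such a fibre acts cocompactly on it, hence is finitely generated. A finitely generated Fuchsian group without parabolics acts cocompactly on a closed convex subset of the hyperbolic plane \cite[\S10.1]{beardon}. By the \v{S}varc--Milnor lemma \cite[I.8.19]{BH}, the orbit maps to the fibre and to this convex set are both quasi-isometries, which gives (c).

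\subsection{Two estimates in the universal cover}

\begin{lemma}\label{le:count}
If $d_t(p,q)\leq1$, then
$$
\boxed{d_0(p,q)\lesssim e^{s\rho(p)}.}
$$
\end{lemma}

\begin{proof}
Choose $B$ so that each point of $\tG$ can be joined in $\tG$ to every point of some central region by a path of $h_0$-length at most $B$. By (b), these paths also have $h_t$-length at most $B$.

Let $z$ lie on the $h_t$-geodesic segment $[p,q]$. A vertical of $F$-measure $\rho(z)$, possibly trivial, leads from $z$ to $\tG$. Hence there is a central region $\Delta_z$ all of whose points $y$ satisfy
$$
d_0(z,y)\leq W+B\quad\text{and}\quad d_t(z,y)\leq s\rho(z)+B.
$$
By (a), $s\rho(z)\leq s\rho(p)+1$. So all the $\Delta_z$ lie in the $d_t$-disc about $p$ of radius $R=s\rho(p)+B+2$. This disc has area less than $\pi e^R$, and central regions have disjoint interiors. The number $N$ of distinct regions $\Delta_z$ is therefore at most $\pi e^R/(\pi-3)$.

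The connected set $[p,q]$ is covered by $N$ discs of $d_0$-radius $W+B$, one centred in each of these regions. Thus $d_0(p,q)\leq 2N(W+B)\lesssim e^{s\rho(p)}$.
\end{proof}

\begin{lemma}\label{le:walk}
If $s|Pp-Pq|\leq1$, then
$$
\boxed{d_t(p,q)\lesssim 1+e^{-s\rho(p)}d_0(p,q).}
$$
\end{lemma}

\begin{proof}
The segment $[Pp,Pq]$ is shorter than every edge, so it contains at most one vertex. Let $x$ be that vertex if there is one, and let $x=Pp$ otherwise. Slide $p$ and $q$ along verticals to points $p_1,q_1$ of $P^{-1}(x)$. The two slides have total length at most $1$, for $h_t$ and for $h_0$. By (c), a path of $h_0$-length $\lesssim1+d_0(p,q)$ joins $p_1$ to $q_1$ in $P^{-1}(x)$. Since $s\rho(p_1)\geq s\rho(p)-1$, property (b) shows that its $h_t$-length is $\lesssim e^{-s\rho(p)}(1+d_0(p,q))$.
\end{proof}

\subsection{Lengths along the stretch line}

\begin{proof}[Proof of Proposition~\ref{pr:length}]
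For the upper bound, apply (b) to the middle leaf of the cylinder with core $\alpha$.

For the lower bound, the $h_t$-geodesic representing $\alpha$ either meets $G$, or lies in a cylinder and is then isotopic to its core. In both cases a lift contains a point $p$ with $\rho(p)\leq w(\alpha)/2$. Let $\gamma\in\Gamma$ represent $\alpha$ and translate along this lift, and let $n=\lfloor1/\ell_{h_t}(\alpha)\rfloor$. Then $d_t(p,\gamma^np)\leq1$, so Lemma~\ref{le:count} gives
$$
n\,\ell_{h_0}(\alpha)\leq d_0(p,\gamma^np)\lesssim e^{s\rho(p)}.
$$
As $\ell_{h_0}(\alpha)$ is at least the systole of $h_0$, we obtain
\begin{equation}\label{eq:lower}
1/\ell_{h_t}(\alpha)\leq n+1\lesssim e^{s\rho(p)}\leq e^{sw(\alpha)/2},
\end{equation}
as required.
\end{proof}

\begin{remark}
The exact asymptotic of \cite[Th\'eor\`eme~5.1]{the} is not needed, but it follows quickly. Let $x\in(0,w_j)$ be the transverse coordinate on $C_j$. As in \cite{the}, the arcs of the leaf at level $x$ have $h_t$-lengths $(a_ie^{-x})^s$ or $(b_ie^{x-w_j})^s$, according to the direction of their spikes, where $(a_i)$ and $(b_i)$ are summable families in $(0,1]$. The sums $a=\sum a_i^s$ and $b=\sum b_i^s$ tend to the numbers $k,k'\geq1$ of sides of central regions on the two ends of $C_j$. For large $t$, the shortest leaf has length $m=2\sqrt{ab}\,e^{-sw_j/2}$.

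Since $\ell=\ell_{h_t}(\lambda_j)$ tends to $0$, \eqref{eq:lower} shows that the geodesic eventually misses $G$. It then lies in $C_j$ and crosses every component of $C_j\setminus\mu$, while $sx$ varies by at most $\ell$ along it. Hence $e^{-\ell}m\leq\ell\leq m$, and $\ell\sim2\sqrt{kk'}\,e^{-sw_j/2}$.
\end{remark}

\section{Divergence of cylindrical lines}

Let $h_t$ and $h'_t$ be two cylindrical stretch lines. Objects attached to the second line carry a prime. If some curve $\alpha$ has $w(\alpha)>w'(\alpha)$, then Proposition~\ref{pr:length} gives
\begin{equation}\label{eq:div}
\dT(h_t,h'_t)\geq\log\frac{\ell_{h'_t}(\alpha)}{\ell_{h_t}(\alpha)}
\geq\frac{e^t}{2}\bigl(w(\alpha)-w'(\alpha)\bigr)-O(1)\longrightarrow\infty.
\end{equation}
Moving the origin of a line forward by $u$ multiplies its weights by $e^u$. Applying \eqref{eq:div} to the lines $h_{t+c}$ and $h_t$ therefore proves Theorem~B.

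\begin{theorem}\label{th:div}
Two cylindrical stretch lines with different directions are not parallel, and they diverge for a suitable choice of origins.
\end{theorem}

\begin{proof}
For every choice of origins we have $w\neq w'$, so one of the two distances tends to infinity by \eqref{eq:div}. The lines are thus not parallel.

Since $w$ and $w'$ are not proportional, the ratio $w/w'\in[0,\infty]$ takes at least two values on the components of the two multicurves. Choose $e^u$ strictly between two such values. Then $w-e^uw'$ takes both signs, so \eqref{eq:div} applies to $h_t$ and $h'_{t+u}$ in both orders.
\end{proof}

\section{Parallel lines}

The next statement, with Theorem~\ref{th:div}, completes the proof of Theorem~A.

\begin{theorem}
Two cylindrical stretch lines with the same direction are parallel.
\end{theorem}

\begin{proof}
Choose the origins so that $w=w'$. Then $P$ and $P'$ map to the same tree $T$. We first choose a $\Gamma$-equivariant map $f:\tS\to\tS$, independent of $t$ and not necessarily continuous, such that
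\begin{equation}\label{eq:f}
P'\circ f=P\quad\text{and}\quad d'_0(fp,fq)\lesssim1+d_0(p,q).
\end{equation}
Let $D\subset\tS$ be a bounded set containing exactly one point of each orbit. Its image $P(D)$ lies in finitely many closed edges, and each of them is the $P'$-image of a compact vertical of the second line. For $p\in D$, pick $fp$ on one of these verticals with $P'fp=Pp$, and extend equivariantly. Then $f$ moves points a bounded distance. As $\Sigma$ is compact, the identity is a quasi-isometry from $d_0$ to $d'_0$, and \eqref{eq:f} follows.

Suppose that $d_t(p,q)\leq1$. By \eqref{eq:f} and (a), we have $\rho'(fp)=\rho(p)$ and $s|P'fp-P'fq|\leq1$. Apply Lemma~\ref{le:walk} to the second line, then \eqref{eq:f}, then Lemma~\ref{le:count} to the first line:
$$
d'_t(fp,fq)\lesssim1+e^{-s\rho(p)}d'_0(fp,fq)\lesssim1+e^{-s\rho(p)}d_0(p,q)\lesssim1.
$$
Cutting an arbitrary $h_t$-geodesic segment into pieces of length at most $1$, we get a constant $C$, independent of $t$, such that
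$$
d'_t(fp,fq)\leq C\bigl(d_t(p,q)+1\bigr)\quad\text{for all }p,q\in\tS.
$$
Take $q=\gamma^np$ with $\gamma\in\Gamma$, so that $fq=\gamma^nfp$. Dividing by $n$ and letting $n\to\infty$ gives $\ell_{h'_t}(\gamma)\leq C\,\ell_{h_t}(\gamma)$ for every $\gamma$. Hence $\dT(h_t,h'_t)\leq\log C$. Exchanging the two lines bounds $\dT(h'_t,h_t)$.
\end{proof}

\begin{remark}\label{rk:uniform}
It is essential that $C$ does not depend on $\gamma$. Proposition~6.3 of the arXiv version of \cite{the} asserts that two sequences in $\mathcal{T}(\Sigma)$ stay a bounded distance apart if they have the same limit in Thurston's compactification and the length ratio of each fixed curve is bounded above and below. This fails for the sequences $\tau^nh$ and $\tau^{-n}h$, where $\tau$ is the Dehn twist about a curve $\lambda$. Along both, the length of a curve $\alpha$ is asymptotic to $n\,i(\alpha,\lambda)\ell_h(\lambda)$ if $i(\alpha,\lambda)\neq0$, and equals $\ell_h(\alpha)$ otherwise. So both converge to $[\lambda]$ and every ratio tends to $1$. Yet $\dT(\tau^nh,\tau^{-n}h)=\dT(h,\tau^{-2n}h)\to\infty$.
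\end{remark}

\end{document}
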